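\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Diag}{\operatorname{Diag}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Products of two involutions or of two unipotent operators of index $2$ on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An invertible complex matrix is the product of two involutions if and only if it is similar to its inverse. Up to a condition on the eigenvalue $-1$, the same criterion describes the products of two unipotent matrices of index $2$. Likewise, the sums of two square-zero matrices are the matrices that are similar to their negative.

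We prove that all three criteria fail for bounded operators on a separable Hilbert space, and we find exactly the spectra for which they remain valid. Each one holds for all the operators with a given spectrum $K$ if and only if no connected component of $K$ is stable under the relevant symmetry, $z \mapsto z^{-1}$ or $z\mapsto -z$. The criterion for involutions already fails for an operator $u$ with $(u-1)^3=0$, and this exponent is optimal. We also give counterexamples in countable dimension over every field.
\end{abstract}

\noindent
\emph{AMS Classification:} 47A68, 47A05, 47A10, 15A23

\vskip 2mm
\noindent
\emph{Keywords:} Involution, Unipotent operator of index $2$, Square-zero operator, Decomposition, Similarity, Systems of four subspaces

\section{Introduction}

\subsection{The problem}

In a unital algebra, an element $a$ is an \textbf{involution} if $a^2=1$, a \textbf{square-zero} element if $a^2=0$, and \textbf{unipotent of index $2$}, or a \textbf{$U_2$-element}, if $(a-1)^2=0$. Unless stated otherwise, an \emph{operator} is a bounded linear operator on a separable complex Hilbert space, and similarity is implemented by bounded invertible operators. The spectrum of $u$ is denoted by $\spec(u)$ and the unit circle by $\T$.

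For matrices, decompositions into two elements of these types are well understood.

\begin{theo}\label{theo:classical}
Let $u$ and $s$ be complex square matrices, with $u$ invertible.
\begin{enumerate}[(a)]
\item \textup{(\cite{Wonenburger,Djokovic,HoffmanPaige})} The matrix $u$ is the product of two involutions if and only if it is similar to $u^{-1}$.
\item \textup{(\cite{WangWuUnip,Botha})} The matrix $u$ is the product of two $U_2$-matrices if and only if it is similar to $u^{-1}$ and its Jordan cells for the eigenvalue $-1$ all have even size.
\item \textup{(\cite{WangWuSums})} The matrix $s$ is the sum of two square-zero matrices if and only if it is similar to $-s$.
\end{enumerate}
\end{theo}

The proofs rest on canonical forms, which are not available for operators. Products with many factors can nevertheless be handled: every invertible operator on an infinite-dimensional Hilbert space is a product of boundedly many involutions (Radjavi \cite{Radjavi}) and a product of six $U_2$-operators (Fong and Sourour \cite{FongSourour}). See Wu's survey \cite{Wu} for this circle of problems, and \cite{dSPinfinite} for products of three or more factors in vector spaces without topology.

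For two factors, the closest result is due to Wang and Wu \cite{WangWuSums}: an invertible operator is the sum of two square-zero operators if and only if it anticommutes with an involution. Similarly, $u$ is the product of two involutions if and only if $ju=u^{-1}j$ for some involution $j$ (write $u=j\cdot ju$). This leaves the problem of whether an arbitrary similarity is enough:
\begin{itemize}
\item Is every operator that is similar to its inverse the product of two involutions? If its spectrum avoids $-1$, is it the product of two $U_2$-operators?
\item Is every invertible operator that is similar to its negative the sum of two square-zero operators?
\end{itemize}
To our knowledge these questions have remained open. Anticommutation with an involution also appears in the description of commutators of idempotents \cite{DRR}, and the similarity of nilpotent operators to their negatives is studied in the recent preprint \cite{Aouichaoui}.

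We will answer all of these questions in the negative, and then decide them separately for each possible spectrum.

\subsection{The viewpoint of splitters}

Our starting point is the method that de Seguins Pazzis used in \cite{dSP} for orthogonal and symplectic groups. If $u=(1+a_1)(1+a_2)$ with $a_1^2=a_2^2=0$, then
$$u+u^{-1}-2=a_1a_2+a_2a_1$$
commutes with both factors (this is his commutation lemma), and the whole decomposition is governed by $u+u^{-1}$. The following definition puts this idea in a form that requires no finiteness.

\begin{Def}
Let $u$ and $s$ belong to a unital algebra, with $u$ invertible.
\begin{itemize}
\item A \textbf{reverser} of $u$ is an invertible element $r$ such that $ru=u^{-1}r$.
\item A \textbf{splitter} of $u$ is an element $d$ such that $du=u^{-1}d$ and $d^2=2-u-u^{-1}$.
\item An \textbf{additive splitter} of $s$ is an element $d$ such that $ds=-sd$ and $d^2=-s^2$.
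\end{itemize}
\end{Def}

\begin{lemma}[Splitting lemma]\label{lemma:split}
Let $u$ be an invertible element of a unital algebra over a field.
\begin{enumerate}[(a)]
\item If $u$ is the product of two involutions, or of two $U_2$-elements, then it has a splitter.
\item If $u$ has a splitter and $u-1$ is invertible, then $u$ is the product of two involutions.
\item If $u$ has a splitter and $u+1$ is invertible, then $s:=(u-1)(u+1)^{-1}$ has an additive splitter and $u$ is the product of two $U_2$-elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $2-u-u^{-1}=(u^{-1}-1)(u-1)$. Note also that $du=u^{-1}d$ implies $d\,f(u)=f(u^{-1})\,d$ for every rational function $f$ for which both sides are defined.

(a) If $j$ is an involutive reverser of $u$, then $j(u-1)$ is a splitter. If $u=(1+a_1)(1+a_2)$ with $a_1^2=a_2^2=0$, set $d:=a_1-a_2$. Then $d^2=-(a_1a_2+a_2a_1)=2-u-u^{-1}$, and both $du$ and $u^{-1}d$ equal $a_1-a_2+a_1a_2-a_2a_1-a_2a_1a_2$.

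(b) If $d$ is a splitter, then $j:=d(u-1)^{-1}$ satisfies $ju=u^{-1}j$ and $j^2=d^2(u^{-1}-1)^{-1}(u-1)^{-1}=1$.

(c) Let $d$ be a splitter and set $d':=d(u+1)^{-1}$. Then $d'u=u^{-1}d'$, so $d's=-sd'$, and $(d')^2=d^2(u^{-1}+1)^{-1}(u+1)^{-1}=-s^2$. Hence $d'$ is an additive splitter of $s$, and $a:=s+d'$ has square zero. The element $u_2:=(1-a)u$ satisfies
$$u_2+u_2^{-1}=(1-a)u+u^{-1}(1+a)=u+u^{-1}-s(u-u^{-1})=2.$$
Therefore $u_2$ is a $U_2$-element, and $u=(1+a)u_2$.
\end{proof}

The additive counterpart is essentially contained in \cite{WangWuSums}.

\begin{lemma}\label{lemma:addsplit}
An operator $s$ is the sum of two square-zero operators if and only if it has an additive splitter. This is the case if $s$ anticommutes with an involution, and the converse holds when $s$ is invertible.
\end{lemma}

\begin{proof}
If $s=a_1+a_2$ with $a_1^2=a_2^2=0$, then $a_1-a_2$ is an additive splitter. If $d$ is an additive splitter, then $\frac12(s+d)$ and $\frac12(s-d)$ have square zero. An involution $j$ that anticommutes with $s$ gives the additive splitter $js$. If $s$ is invertible, an additive splitter $d$ gives the involution $ds^{-1}$, which anticommutes with $s$.
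\end{proof}

\begin{Rem}\label{rem:Cayley}
Let $s$ be an operator with $\pm1\notin\spec(s)$, and set $u:=(1+s)(1-s)^{-1}$. Then $s=(u-1)(u+1)^{-1}$, and the reversers of $u$ are the invertible operators that anticommute with $s$. By Lemma \ref{lemma:split}(c), if $s$ has no additive splitter then $u$ has no splitter. We call $u$ the \textbf{Cayley transform} of $s$.
\end{Rem}

\subsection{Main results}

\begin{theo}\label{theo:mult}
Let $K$ be a nonempty compact subset of $\C\setminus\{0\}$ that is stable under $z\mapsto z^{-1}$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item Every operator with spectrum $K$ that is similar to its inverse is the product of two involutions.
\item Every operator with spectrum $K$ that is similar to its inverse is the product of two $U_2$-operators.
\item No connected component of $K$ is stable under $z\mapsto z^{-1}$.
\end{enumerate}
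When (iii) fails, a single operator violates both (i) and (ii).
\end{theo}

For instance, there is a counterexample whose spectrum is the circle of equation $|z+1|=2|z-1|$. This circle contains neither $1$ nor $-1$, so no condition on these two points can repair Theorem \ref{theo:classical}.

\begin{theo}\label{theo:add}
Let $K$ be a nonempty compact subset of $\C$ such that $K=-K$. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item Every operator with spectrum $K$ that is similar to its negative anticommutes with an involution.
\item Every operator with spectrum $K$ that is similar to its negative is the sum of two square-zero operators.
\item No connected component of $K$ is stable under $z\mapsto -z$.
\end{enumerate}
\end{theo}

With $K=\T$, this answers the question on invertible operators. For a spectrum reduced to one point we have more precise information.

\begin{theo}\label{theo:unip}
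\begin{enumerate}[(a)]
\item There is an operator $u$, similar to its inverse, such that $(u-1)^3=0$ and $u$ is not the product of two involutions. There is no such operator with $(u-1)^2=0$.
\item There is an operator $u$, similar to its inverse, such that $(u-1)^9=0$ and $u$ is neither the product of two involutions nor the product of two $U_2$-operators.
\end{enumerate}
\end{theo}

We do not know whether the exponent $9$ is optimal. Finally, the obstruction has a purely algebraic form.

\begin{theo}\label{theo:fields}
Over every field, a vector space of infinite countable dimension has an automorphism $u$, conjugate to its inverse and with $u-1$ and $u+1$ invertible, that is neither the product of two involutions nor the product of two $U_2$-automorphisms.
\end{theo}

\subsection{Structure of the article}

Section \ref{section:constructions} sets up two tools. The first is a system of four subspaces that has a symmetry but no involutive symmetry. It combines the classical system attached to an operator (see \cite{GP,EW}) with the winding obstruction to square roots found by Halmos, Lumer and Sch\"affer \cite{HLS,HL}. The second is an operator with a continuous field of eigenvectors.

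The task is then to build a single operator that remembers the four subspaces. The idea of recording subspaces in a module comes from the theory of torsion-free abelian groups \cite{BB,Corner}. As in \cite{dSP}, the invertible case (Section \ref{section:invertible}) is separated from the harder nilpotent case (Section \ref{section:nilpotent}). Theorems \ref{theo:mult}, \ref{theo:add} and \ref{theo:unip} are deduced in Section \ref{section:conclusion}, and Theorem \ref{theo:fields} is proved in Section \ref{section:fields}.

\section{Two key constructions}\label{section:constructions}

\subsection{A system of four subspaces}\label{section:four}

Let $L:=\ell^2(\Z)$, with standard basis $(e_n)_{n\in\Z}$. Define an invertible operator $g$ on $L$ by
$$g e_n=2e_{n-1}\quad\text{if } n\geq 1, \qquad g e_n=\tfrac12 e_{n-1}\quad\text{if } n\leq 0.$$
For $\zeta\in\T$, the vector $v_\zeta:=\sum_{n\in\Z}2^{-|n|}\zeta^n e_n$ satisfies $gv_\zeta=\zeta v_\zeta$ and $\langle v_\zeta,e_0\rangle=1$. It depends continuously on $\zeta$, and its norm is constant.

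\begin{lemma}\label{lemma:eigen}
For all $v\in L$ and $\zeta\in\T$, one has $\|v-\langle v,e_0\rangle v_\zeta\|\leq 2\|(g-\zeta)v\|$.
\end{lemma}

\begin{proof}
Subtracting a multiple of $v_\zeta$, we can assume that $\langle v,e_0\rangle=0$. Write $v=v_++v_-$, with $v_+$ supported on the positive integers and $v_-$ on the negative ones. The vectors $(g-\zeta)v_+$ and $(g-\zeta)v_-$ have disjoint supports. Since $\|gv_+\|=2\|v_+\|$ and $\|gv_-\|=\frac12\|v_-\|$, their norms are at least $\|v_+\|$ and $\frac12\|v_-\|$, respectively.
\end{proof}

In $E:=L\oplus L$, consider the closed subspaces
$$E_1:=L\oplus 0,\qquad E_{-1}:=0\oplus L,$$
$$E_2:=\{(v,v): v\in L\},\qquad E_{-2}:=\{(v,gv): v\in L\}.$$
The invertible operator
$$w:(v,v')\mapsto (v',gv)$$
maps $E_i$ onto $E_{-i}$ for each $i\in\{\pm1,\pm2\}$. We will need to know that no involution does so, even approximately. Let $P_i$ be the orthogonal projection onto $E_i$.

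\begin{Def}
Let $y=\begin{bmatrix} y_{11}&y_{12}\\ y_{21}&y_{22}\end{bmatrix}$ be an operator on $E$. Its \textbf{defect} and its \textbf{symbol} are
$$\Delta(y):=\max_{i\in\{\pm1,\pm2\}}\|(1-P_{-i})\,y\,P_i\| \qquad\text{and}\qquad \widehat y:\zeta\in\T\mapsto\langle y_{12}v_\zeta,e_0\rangle .$$
\end{Def}

The symbol is a continuous function, and $y\mapsto\widehat y$ is linear and bounded for the uniform norm.

\begin{lemma}\label{lemma:symbol}
There is a constant $C$ such that, for all operators $y,y'$ on $E$ and all $\zeta\in\T$,
$$\bigl\|yy'(v_\zeta,0)-\zeta\,\widehat y(\zeta)\,\widehat{y'}(\zeta)\,(v_\zeta,0)\bigr\|\leq C\bigl(\|y\|\Delta(y')+\|y'\|\Delta(y)\bigr).$$
\end{lemma}

\begin{proof}
Write $O(\Delta)$ for an operator or a vector whose norm is at most an absolute constant times $\Delta(y)$. The conditions on $E_1$ and $E_{-1}$ give $y_{11}=O(\Delta)$ and $y_{22}=O(\Delta)$. The map $(v,v')\mapsto v'-gv$ vanishes on $E_{-2}$. Applying it to $y(v,v)$ gives $y_{21}-gy_{12}=O(\Delta)$. The map $(v,v')\mapsto v'-v$ vanishes on $E_2$. Applying it to $y(v,gv)$ gives $y_{21}-y_{12}g=O(\Delta)$.

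Hence $(g-\zeta)y_{12}v_\zeta=(gy_{12}-y_{12}g)v_\zeta=O(\Delta)$, and Lemma \ref{lemma:eigen} yields $y_{12}v_\zeta=\widehat y(\zeta)v_\zeta+O(\Delta)$. It follows that
$$y(0,v_\zeta)=\widehat y(\zeta)\,(v_\zeta,0)+O(\Delta)\quad\text{and}\quad y(v_\zeta,0)=\zeta\,\widehat y(\zeta)\,(0,v_\zeta)+O(\Delta).$$
To conclude, apply the second formula to $y'$ and then the first one to $y$.
\end{proof}

\subsection{A continuous field of eigenvectors}\label{section:field}

Let $K$ be a nonempty compact subset of $\C=\R^2$ with $K=-K$. The Sobolev space $H^{-2}(\R^2)$ consists of the tempered distributions whose Fourier transform is square-integrable for the weight $(1+|\xi|^2)^{-2}$. Let $G$ be its closed subspace of distributions supported in $K$.

Multiplication by a smooth compactly supported function is bounded on $H^{-2}(\R^2)$. Therefore every function that is smooth near $K$ acts boundedly on $G$. Let $M$ be the multiplication by $z$ on $G$, so that $\spec(M)\subset K$. The reflection $z\mapsto -z$ induces a unitary operator $\rho$ on $G$, and $\rho M=-M\rho$.

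\begin{lemma}\label{lemma:dirac}
For all $\lambda\in K$, the Dirac mass $\delta_\lambda$ belongs to $G$, and
$$\Ker(M-\lambda)^2=\Ker(M-\lambda)=\C\,\delta_\lambda.$$
The map $\lambda\mapsto\delta_\lambda$ is norm-continuous, $\|\delta_\lambda\|$ is constant, and $\rho\,\delta_\lambda=\delta_{-\lambda}$.
\end{lemma}

\begin{proof}
The weight is integrable and the Fourier transform of $\delta_\lambda$ has constant modulus. This shows that $\delta_\lambda\in G$, that its norm is constant and, by dominated convergence, that it depends continuously on $\lambda$.

If $(M-\lambda)^2h=0$, then $h$ is supported in $\{\lambda\}$. Its Fourier transform is then the one of $\delta_\lambda$ multiplied by a polynomial $Q$. If $Q$ is nonconstant, then $|Q(\xi)|\geq c|\xi|$ for some $c>0$ and all large $\xi$ in some open cone, and $|Q|^2(1+|\xi|^2)^{-2}$ is not integrable on $\R^2$. Hence $h\in\C\,\delta_\lambda$. The remaining statements are clear.
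\end{proof}

\section{Invertible operators}\label{section:invertible}

\begin{prop}\label{prop:invertible}
Let $K\subset\C\setminus\{0\}$ be a compact set with $K=-K$, and assume that $K_0=-K_0$ for some connected component $K_0$ of $K$. Then there is an operator $s$ with spectrum $K$ that is similar to $-s$ and has no additive splitter.
\end{prop}

As $s$ will be invertible, Lemma \ref{lemma:addsplit} shows that it suffices to rule out the involutions that anticommute with $s$.

\vskip 3mm
\noindent\textbf{Step 1: Construction of $s$.}

The set $K_0$ is connected and has more than one point, so each of its nonempty open subsets is infinite. We choose points one at a time in the members of a countable base of $K_0$, avoiding the earlier points and their negatives. This gives four pairwise disjoint countable dense subsets $D_{\pm1},D_{\pm2}$ of $K_0$ with $D_{-i}=-D_i$. Let $D$ be their union, and set $E(\lambda):=E_i$ for $\lambda\in D_i$. Choose positive numbers $c_\lambda=c_{-\lambda}$ with $\sum_{\lambda\in D}c_\lambda^2<\infty$.

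On the Hilbert space $(G\otimes E)\oplus\bigoplus_{\lambda\in D}E(\lambda)$, define
$$s\bigl(h,(x_\lambda)_\lambda\bigr):=\Bigl((M\otimes1)h+\sum_{\lambda\in D}c_\lambda\,\delta_\lambda\otimes x_\lambda\,,\ (\lambda x_\lambda)_\lambda\Bigr).$$
This operator is bounded by the Cauchy--Schwarz inequality. It is block-triangular, and both diagonal blocks have their spectrum in $K$. Every point of $K$ is an eigenvalue of $s$, so $\spec(s)=K$. The invertible operator
$$\bigl(h,(x_\lambda)_\lambda\bigr)\longmapsto\bigl((\rho\otimes w)h,\ (-w x_{-\lambda})_\lambda\bigr)$$
anticommutes with $s$. Hence $s$ is similar to $-s$.

\vskip 3mm
\noindent\textbf{Step 2: The operator $s$ remembers the four subspaces.}

We identify $G\otimes E$ with the first summand, and we claim that
\begin{align}
\Ker(s-\lambda)&=\delta_\lambda\otimes E &&\text{for all }\lambda\in K,\label{eq:ker}\\
\Ker(s-\lambda)\cap\im(s-\lambda)&=\delta_\lambda\otimes E(\lambda)&&\text{for all }\lambda\in D.\label{eq:im}
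\end{align}
Indeed, assume that $(s-\lambda)\bigl(h,(x_\mu)_\mu\bigr)=\delta_\lambda\otimes x$ for some $x\in E$. Then $x_\mu=0$ for all $\mu\neq\lambda$, and
$$\bigl((M-\lambda)\otimes1\bigr)h=\delta_\lambda\otimes(x-c_\lambda x_\lambda),$$
where $c_\lambda x_\lambda$ is read as $0$ if $\lambda\notin D$. Thus $h$ is annihilated by $(M-\lambda)^2\otimes1$. By Lemma \ref{lemma:dirac} it belongs to $\delta_\lambda\otimes E$, and so $x=c_\lambda x_\lambda$. The case $x=0$ gives the inclusion $\subset$ in \eqref{eq:ker}, and the general case gives it in \eqref{eq:im}. The converse inclusions are clear.

\vskip 3mm
\noindent\textbf{Step 3: No involution anticommutes with $s$.}

Let $j$ be such an involution. Then $j(s-\lambda)=-(s+\lambda)j$. By \eqref{eq:ker}, for each $\lambda\in K$ there is an operator $y_\lambda$ on $E$ such that
$$\forall x\in E,\quad j(\delta_\lambda\otimes x)=\delta_{-\lambda}\otimes y_\lambda x.$$
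We have $\|y_\lambda\|\leq\|j\|$ and $y_{-\lambda}y_\lambda=1$. The identity
$$\delta_{-\lambda}\otimes(y_\lambda-y_\mu)x=j\bigl((\delta_\lambda-\delta_\mu)\otimes x\bigr)-(\delta_{-\lambda}-\delta_{-\mu})\otimes y_\mu x$$
shows that $\lambda\mapsto y_\lambda$ is norm-continuous. By \eqref{eq:im}, $y_\lambda E_i\subset E_{-i}$ for all $\lambda\in D_i$, and by density this holds for all $\lambda\in K_0$. Hence $\Delta(y_\lambda)=0$ on $K_0$, and Lemma \ref{lemma:symbol} gives
$$\forall\lambda\in K_0,\ \forall\zeta\in\T,\quad \zeta\,\widehat{y_{-\lambda}}(\zeta)\,\widehat{y_\lambda}(\zeta)=1.$$
In particular $\widehat{y_\lambda}$ does not vanish on $\T$. Its winding number around $0$ is a locally constant function of $\lambda\in K_0$, and hence a constant $k$. The last identity yields $1+2k=0$, which is absurd. This proves Proposition \ref{prop:invertible}.

\section{Nilpotent operators}\label{section:nilpotent}

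A nilpotent operator has only one eigenvalue, so the four subspaces have to be recorded in another way. We will record them approximately, on a sequence of well-separated scales.

\subsection{A cube-zero operator}

Set $I:=\{\pm1,\pm2,\pm3\}$ and $E_3=E_{-3}:=E$. For $n\geq1$, let $F_n$ be the space $\prod_{i\in I}E_i$ with the Hilbert norm given by
$$\|(x_i)_i\|^2:=\Bigl\|\sum_{i\in I}x_i\Bigr\|^2+\frac1{n^2}\sum_{i\in I}\|x_i\|^2.$$
On each factor $E_i$, this norm is $(1+n^{-2})^{1/2}$ times the original one. The coordinate projections $\pi_i$ of $F_n$ have norm at most $2n$. Define operators on $F_n$ by
$$S_n:=\sum_{i\in I}i\,\pi_i\qquad\text{and}\qquad W_n:(x_i)_i\mapsto(wx_{-i})_i.$$
They are invertible and anticommute, with $\|S_n^{\pm1}\|=O(n)$ and $\|W_n^{\pm1}\|\leq\|w^{\pm1}\|$.

Set $\varepsilon_n:=2^{-n^2}$. On the Hilbert sum $F:=\bigoplus_{n\geq1}F_n$, consider the bounded injective operators
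$$A:=\bigoplus_n\varepsilon_nS_n,\qquad B:=\bigoplus_n\varepsilon_n1_{F_n},\qquad W:=\bigoplus_nW_n,$$
of which the last is invertible. Finally, on $F^3$, set
$$N:=\begin{bmatrix}0&A&1\\0&0&B\\0&0&0\end{bmatrix}.$$
Then $N^3=0$ and $\Ker N=F\oplus0\oplus0$. The invertible operator $X_0:=\Diag(W,W,-W)$ anticommutes with $N$.

\subsection{The key lemma}

Let $\mathcal X$ be the vector space of all operators that anticommute with $N$. Each of them stabilizes $\Ker N$.

\begin{lemma}[Key lemma]\label{lemma:key}
There is a linear map $X\mapsto(f_n^X)_{n\geq1}$, from $\mathcal X$ to the bounded sequences of $C(\T)$, with the following property. If $X_1,\dots,X_p,X_1',\dots,X_p'$ belong to $\mathcal X$ and $\sum_kX_kX_k'$ acts on $\Ker N$ as a scalar $c$, then
$$\zeta\sum_{k=1}^p f_n^{X_k}(\zeta)\,f_n^{X_k'}(\zeta)\underset{n\to\infty}{\longrightarrow}c\qquad\text{uniformly on }\T.$$
\end{lemma}

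\begin{proof}
Let $X\in\mathcal X$, seen as a $3\times3$ matrix of operators on $F$. Set $Y:=X_{11}$, which is the restriction of $X$ to $\Ker N$, and $Z:=X_{33}$. The $(1,3)$ entries of the identities $XN^2=N^2X$ and $XN+NX=0$ read
\begin{equation}\label{eq:entries}
YAB=ABZ\qquad\text{and}\qquad Y+Z=-X_{12}B-AX_{23}.
\end{equation}
We write $Y_{m,n}$ for the block of $Y$ that maps $F_n$ to $F_m$, and likewise for $Z$. The implied constants below are independent of $m$ and $n$.

\vskip 2mm
\noindent\textbf{Step 1: Separating the scales.}

The first identity in \eqref{eq:entries} gives
\begin{equation}\label{eq:blocks}
\varepsilon_n^2\,Y_{m,n}S_n=\varepsilon_m^2\,S_mZ_{m,n}.
\end{equation}
For $m>n$ we have $\varepsilon_m^2/\varepsilon_n^2\leq4^{-m}$, and hence $\|Y_{m,n}\|=O(m^24^{-m})$. Let $X'\in\mathcal X$ be a second operator, with associated $Y'$. In the sum $\sum_{m\neq n}Y_{n,m}Y'_{m,n}$, we apply this bound to the first factor if $m<n$ and to the second one if $m>n$. This gives
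\begin{equation}\label{eq:mult}
\|(YY')_{n,n}-Y_{n,n}Y'_{n,n}\|=O\Bigl(n^34^{-n}+\sum_{m>n}m^24^{-m}\Bigr)\longrightarrow0.
\end{equation}

\vskip 2mm
\noindent\textbf{Step 2: The diagonal blocks almost anticommute with $S_n$.}

By \eqref{eq:blocks}, $Y_{n,n}S_n=S_nZ_{n,n}$. By the second identity in \eqref{eq:entries}, $\|Y_{n,n}+Z_{n,n}\|=O(n\varepsilon_n)$. Hence $\|Y_{n,n}S_n+S_nY_{n,n}\|=O(n^2\varepsilon_n)$. Moreover, for all $i,l$ in $I$,
$$\pi_l(Y_{n,n}S_n+S_nY_{n,n})\pi_i=(i+l)\,\pi_lY_{n,n}\pi_i.$$
It follows that the operator $Y_n^\circ:=\sum_{i\in I}\pi_{-i}Y_{n,n}\pi_i$ satisfies
\begin{equation}\label{eq:approx}
\|Y_{n,n}-Y_n^\circ\|=O(n^4\varepsilon_n)\longrightarrow0.
\end{equation}
In particular, the sequence $(Y_n^\circ)_n$ is bounded.

\vskip 2mm
\noindent\textbf{Step 3: Recovering the four subspaces.}

The operator $Y_n^\circ$ is given by maps $y_{n,i}:E_i\to E_{-i}$, each of norm at most $\|Y_n^\circ\|$. Set $y_n^X:=y_{n,3}$, which is an operator on $E$.

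Let $i\in I\setminus\{3\}$ and $x\in E_i$. The vector of $F_n$ with $x$ in position $i$, with $-x$ in position $3$ and with zeros elsewhere has norm $\sqrt2\,\|x\|/n$. The coordinates of its image under $Y_n^\circ$ sum to $y_{n,i}x-y_n^Xx$. Therefore
$$\|y_{n,i}x-y_n^Xx\|\leq\sqrt2\,\|Y_n^\circ\|\,\|x\|/n.$$
Taking $i\in\{\pm1,\pm2\}$ and then $i=-3$, we obtain
\begin{equation}\label{eq:defect}
\Delta(y_n^X)\longrightarrow0\qquad\text{and}\qquad\|y_{n,-3}-y_n^X\|\longrightarrow0.
\end{equation}
We define $f_n^X$ as the symbol of $y_n^X$. It is linear in $X$ and bounded in $n$.

\vskip 2mm
\noindent\textbf{Step 4: Conclusion.}

Assume that $\sum_kX_kX_k'$ acts on $\Ker N$ as $c$. With obvious notation, $\sum_kY_kY_k'=c$. By \eqref{eq:mult} and \eqref{eq:approx},
$$\Bigl\|\sum_k(Y_k)_n^\circ\,(Y_k')_n^\circ-c\Bigr\|\longrightarrow0.$$
We restrict this to the factor $E_3$ of $F_n$ and use the second part of \eqref{eq:defect}, which gives $\bigl\|\sum_ky_n^{X_k}y_n^{X_k'}-c\bigr\|\to0$. It remains to evaluate at $(v_\zeta,0)$ and to apply Lemma \ref{lemma:symbol}, whose error term tends to $0$ uniformly in $\zeta$ by the first part of \eqref{eq:defect}.
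\end{proof}

\subsection{Two consequences}

Note that no sequence $(f_n)_n$ of $C(\T)$ satisfies
\begin{equation}\label{eq:impossible}
\zeta f_n(\zeta)^2\longrightarrow1\qquad\text{uniformly on }\T.
\end{equation}
Indeed, for large $n$ the loop $\zeta\mapsto\zeta f_n(\zeta)^2$ would avoid $0$, and its winding number would be both zero and odd.

\begin{prop}\label{prop:cube}
The operator $N$ is similar to $-N$ and anticommutes with no involution.
\end{prop}

\begin{proof}
The similarity is given by $X_0$. If $X\in\mathcal X$ were an involution, then $(f_n^X)_n$ would satisfy \eqref{eq:impossible} by the key lemma.
\end{proof}

The operator $N$ is the sum of two square-zero operators, namely its first row and its second row. To exclude additive splitters we pass to a cube root. On the direct sum of three copies of $F^3$, define
$$\widetilde N:(h_0,h_1,h_2)\mapsto(Nh_2,h_0,h_1).$$
Then $\widetilde N^3=\Diag(N,N,N)$, and so $\widetilde N^9=0$.

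\begin{prop}\label{prop:nine}
The operator $\widetilde N$ is similar to $-\widetilde N$ and has no additive splitter.
\end{prop}

\begin{proof}
The invertible operator $\Diag(X_0,-X_0,X_0)$ anticommutes with $\widetilde N$.

Assume that $d$ is an additive splitter of $\widetilde N$. It anticommutes with $\widetilde N^3$, so the entries $d_0,d_1,d_2$ of its first column belong to $\mathcal X$. Let $h\in\Ker N$. Using $d\widetilde N=-\widetilde Nd$ twice, we find
\begin{align*}
d(h,0,0)&=(d_0h,d_1h,d_2h),\\
d(0,h,0)&=(0,-d_0h,-d_1h),\\
d(0,0,h)&=(0,0,d_0h).
\end{align*}
Besides, $d^2(h,0,0)=-\widetilde N^2(h,0,0)=(0,0,-h)$. Comparing the first and the third coordinates gives
$$d_0^2=0\qquad\text{and}\qquad d_1^2-d_2d_0-d_0d_2=1\qquad\text{on }\Ker N.$$
By the key lemma, the first identity shows that $f_n^{d_0}\to0$ uniformly. The second one shows that $\zeta\bigl((f_n^{d_1})^2-2f_n^{d_0}f_n^{d_2}\bigr)\to1$ uniformly. As $(f_n^{d_2})_n$ is bounded, $(f_n^{d_1})_n$ satisfies \eqref{eq:impossible}, which is a contradiction.
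\end{proof}

\section{Proofs of the main theorems}\label{section:conclusion}

Throughout this section, $\iota$ denotes $z\mapsto z^{-1}$ in the setting of Theorem \ref{theo:mult} and $z\mapsto-z$ in the setting of Theorem \ref{theo:add}.

\subsection{Spectra without a stable component}

Assume that no connected component of $K$ is stable under $\iota$. Then $\iota$ has no fixed point in $K$.

Let $\lambda\in K$. As $K$ is compact and the points $\lambda$ and $\iota(\lambda)$ lie in distinct components, some clopen subset $O$ of $K$ contains $\lambda$ and not $\iota(\lambda)$. Replacing $O$ with $O\setminus\iota(O)$, we can assume that $O\cap\iota(O)=\emptyset$. Cover $K$ by finitely many such sets $O_1,\dots,O_p$, and put
$$K':=\bigcup_{k=1}^p\Bigl(O_k\setminus\bigcup_{l<k}\bigl(O_l\cup\iota(O_l)\bigr)\Bigr).$$
Then $K'$ is clopen, and $K$ is the disjoint union of $K'$ and $\iota(K')$.

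Now let $u$ be an operator with spectrum $K$, and let $r$ be invertible with $ru=\iota(u)r$. We also have $r^{-1}u=\iota(u)r^{-1}$. Let $e$ be the Riesz idempotent of $u$ for $K'$. The Riesz idempotent of $\iota(u)$ for $K'$ is $1-e$, so $r$ and $r^{-1}$ both exchange $\im e$ and $\im(1-e)$. Hence
$$j:=re+r^{-1}(1-e)$$
is an involution, and $ju=\iota(u)j$.

In the multiplicative case, $u$ is thus the product of two involutions. Since $-1\notin K$, it is also the product of two $U_2$-operators, by points (a) and (c) of Lemma \ref{lemma:split}. In the additive case, we conclude with Lemma \ref{lemma:addsplit}. Therefore (iii) implies (i) and (ii) in both theorems.

\subsection{Spectra with a stable component}

Assume now that some component of $K$ is stable under $\iota$. By Lemmas \ref{lemma:split}(a) and \ref{lemma:addsplit}, it suffices to find an operator with spectrum $K$ that is similar to its image under $\iota$ and has no splitter (respectively, no additive splitter).

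\vskip 3mm
\noindent\textbf{Case 1: $\iota$ has no fixed point in $K$.}

The additive case is Proposition \ref{prop:invertible}. In the multiplicative case, $K$ avoids $0$, $1$ and $-1$. The map $\varphi:z\mapsto(z-1)/(z+1)$ satisfies $\varphi(z^{-1})=-\varphi(z)$. Hence $\varphi(K)$ fulfills the assumptions of Proposition \ref{prop:invertible}, and it avoids $\pm1$. The Cayley transform of the resulting operator has spectrum $K$, and Remark \ref{rem:Cayley} shows that it is suitable.

\vskip 3mm
\noindent\textbf{Case 2: $K$ contains a fixed point $\eta$ of $\iota$.}

First we find a suitable operator $u_\eta$ with $(u_\eta-\eta)^9=0$.
\begin{itemize}
\item In the additive case $\eta=0$, and we take $u_0:=\widetilde N$ (Proposition \ref{prop:nine}).
\item If $\eta=1$, we take for $u_1$ the Cayley transform of $\widetilde N$ (Remark \ref{rem:Cayley}).
\item If $\eta=-1$, we take $u_{-1}:=-u_1$. If it had a splitter, it would be the product of two involutions by Lemma \ref{lemma:split}(b). So would $u_1$, which contradicts Lemma \ref{lemma:split}(a).
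\end{itemize}
Next, choose a countable dense subset $\Lambda$ of $K\setminus\{\eta\}$ that is stable under $\iota$ (it is empty if $K=\{\eta\}$). Let $u'$ be the diagonal operator on $\ell^2(\Lambda)$ whose entries are the points of $\Lambda$. The operator $u:=u_\eta\oplus u'$ has spectrum $K$ and is similar to $\iota(u)$.

The underlying space of $u_\eta$ is $\Ker(u-\eta)^9=\Ker(\iota(u)-\eta)^9$, so it is stable under every operator $d$ such that $du=\iota(u)d$. A splitter (respectively, an additive splitter) of $u$ would therefore restrict to one of $u_\eta$, and there is none.

The proofs of Theorems \ref{theo:mult} and \ref{theo:add} are now complete.

\subsection{Unipotent operators}

Point (b) of Theorem \ref{theo:unip} is given by the above operator $u_1$. For point (a), let $u$ be the Cayley transform of $N$. Then $(u-1)^3=0$, and by Proposition \ref{prop:cube} and Remark \ref{rem:Cayley} the operator $u$ has a reverser but no involutive one.

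On the other hand, if $(u-1)^2=0$ then $u=\begin{bmatrix}1&?\\0&1\end{bmatrix}$ with respect to $\Ker(u-1)$ and its orthogonal complement, and $\Diag(1,-1)$ is an involutive reverser of $u$. This proves Theorem \ref{theo:unip}.

\begin{Rem}
By Theorem \ref{theo:classical}, a product of two $U_2$-matrices is always a product of two involutions. This also fails for operators. The Cayley transform of $N$ has the form $\begin{bmatrix}1&a&c\\0&1&b\\0&0&1\end{bmatrix}$, so it is the product of the two $U_2$-operators $\begin{bmatrix}1&0&0\\0&1&b\\0&0&1\end{bmatrix}$ and $\begin{bmatrix}1&a&c\\0&1&0\\0&0&1\end{bmatrix}$.
\end{Rem}

\section{Vector spaces over an arbitrary field}\label{section:fields}

We finish with the proof of Theorem \ref{theo:fields}. Let $\F$ be a field, and let $\sigma$ be the $\F$-automorphism of $\F(t)$ that takes $t$ to $t^{-1}$. It stabilizes the principal ideal domain $R:=\F[t,t^{-1},(t^2-1)^{-1}]$.

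Choose four pairwise non-associated primes $p_{\pm1},p_{\pm2}$ of $R$ such that $\sigma(p_i)$ is associated with $p_{-i}$. If $\F$ is infinite, polynomials of degree $1$ will do. If $\F$ is finite, take irreducible polynomials of degrees $3$ and $5$ together with their reciprocals; an irreducible polynomial of odd degree greater than $1$ is never associated with its reciprocal.

Set $\mathcal L:=\F(t)[z,z^{-1}]$, and extend $\sigma$ to $\mathcal L$ by fixing $z$. In $\mathcal L^2$, consider the vectors
$$f_1:=(1,0),\quad f_{-1}:=(0,1),\quad f_2:=(1,1),\quad f_{-2}:=(1,z),$$
and the $R$-submodule
$$V:=\sum_{i\in\{\pm1,\pm2\}}R[p_i^{-1},z,z^{-1}]\,f_i.$$
It has infinite countable dimension over $\F$, and it spans $\mathcal L^2$ over $\F(t)$. Let $u$ be the multiplication by $t$ on $V$. Then $u$, $u-1$ and $u+1$ are invertible. The bijection $(\alpha,\beta)\mapsto(\sigma(\beta),z\sigma(\alpha))$ maps $V$ onto itself and induces a reverser of $u$.

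We claim that $V_i:=\bigcap_{k\geq0}p_i^kV$ spans $\mathcal Lf_i$ over $\F(t)$. On the one hand, $V_i$ includes $R[p_i^{-1},z,z^{-1}]f_i$. On the other hand, the linear form $\det(f_i,-)$, whose kernel is $\mathcal Lf_i$, maps $V$ into the ring generated by $R$, $z^{\pm1}$ and the $p_l^{-1}$ with $l\neq i$. No nonzero element of that ring is divisible by all the powers of $p_i$, so the form vanishes on $V_i$. This proves the claim.

Assume that $u$ has an involutive reverser $j$. Then $j$ is $\sigma$-semilinear over $R$, so it maps $V_i$ onto $V_{-i}$. It extends to an involution of $\mathcal L^2$ that is $\sigma$-semilinear over $\F(t)$ and maps $\mathcal Lf_i$ onto $\mathcal Lf_{-i}$.

The conditions for $i=\pm1$ give $j(\alpha,\beta)=(b(\beta),a(\alpha))$ for two $\sigma$-semilinear maps $a$ and $b$. Those for $i=\pm2$ give $a(\alpha)=zb(\alpha)=b(z\alpha)$ for all $\alpha\in\mathcal L$. Hence $b(\alpha)=\gamma\,\sigma(\alpha)$, where $\gamma:=b(1)$, and the identity $j^2=1$ reads
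$$z\,\gamma\,\sigma(\gamma)=1.$$
The degree in $z$ of the left-hand side is odd, which is a contradiction.

Thus $u$ is not the product of two involutions. By points (a) and (b) of Lemma \ref{lemma:split}, it is not the product of two $U_2$-automorphisms either. This completes the proof of Theorem \ref{theo:fields}.

\end{document}
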